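\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Convexity of length functions]{A short proof of the convexity of length functions in Thurston's shear coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Th\'eret's theorem that the length of a measured geodesic lamination is convex in the shear coordinates attached to any complete geodesic lamination $\mu$, and \emph{strictly} convex when the measured lamination crosses every leaf of $\mu$. Both statements are reduced to an inequality in a single ideal triangle.
\end{abstract}

\maketitle

\section{Introduction}
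\label{intro}

Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} proved that the length of a closed geodesic is convex in the shear coordinates attached to a complete geodesic lamination with finitely many leaves, and strictly convex if the geodesic crosses all of these leaves. Th\'eret \cite{Theret} removed the finiteness assumption and replaced the closed geodesic by an arbitrary measured lamination. This brings two difficulties: a geodesic may now cross a Cantor set of leaves, and a strict inequality for closed geodesics may be lost in a limit.

We know of three proofs of the full statement. Th\'eret's uses train tracks, infinite-dimensional spaces of strips and of piecewise geodesic laminations, and finite approximations of strips. Gendulphe \cite{Gendulphe} estimates the Hessian of length by means of transverse H\"older distributions. Mazzoli and Viaggi \cite{MV} use pleated surfaces in anti-de Sitter $3$-manifolds. The non-strict inequality for closed curves can also be drawn from the positivity of finite approximations of the holonomy, as Gupta \cite{Gupta} has done for Hitchin representations. Our aim is a proof of the full statement that needs none of these tools.\\

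Sections \ref{section:length} and \ref{section:shear} contain only definitions and classical facts, about lengths and about shears respectively. The proof occupies Section \ref{section:convexity}. The last section extends it to geodesic currents.\\

Here is the precise statement. Let $\Sigma$ be a closed oriented surface of negative Euler characteristic, $\mathcal{T}(\Sigma)$ its Teichm\"uller space and $\mathcal{ML}(\Sigma)$ its space of measured geodesic laminations. We call a geodesic lamination \textbf{complete} if it cuts $\Sigma$ into ideal triangles.

\begin{theorem}[Th\'eret \cite{Theret}]
\label{theorem:main}
For every complete geodesic lamination $\mu$ and every $\lambda\in\mathcal{ML}(\Sigma)$, the length function $\ell_{\lambda}:\mathcal{T}(\Sigma)\to\mathbb{R}_{+}$ is convex in the shear coordinates attached to $\mu$. It is strictly convex if every leaf of $\mu$ meets $\lambda$ transversely.
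\end{theorem}

The idea is the following. Take two hyperbolic structures, and a third one whose shears are an average of theirs. In each of the first two, a closed geodesic marks a point on every leaf of $\mu$ that it crosses. Averaging the positions of these points produces a closed curve in the third structure, and inside each ideal triangle the length of this curve is at most the average of the two original lengths. The amount saved in a given triangle is the integral of a fixed continuous function on the space of geodesics. This lower bound passes to measured laminations and gives strictness.

Comparing a geodesic with a broken one, and using the convexity of distance in each triangle, is the method of \cite{BBFS}, which \cite{Theret} also follows. Sums over the gaps of a lamination are used throughout Bonahon's work \cite{Bonahon96}. The principle that strictness for laminations should come from a quantitative gain is present in \cite{Gendulphe} and \cite{MV}. Two things shorten the argument here. We build only one comparison curve, directly in the third structure, so that a Cantor set of leaves costs no more than the triangle inequality (Lemma \ref{lemma:sum}). We then keep the gain in the form of an explicit integral (Corollary \ref{corollary:defect}).

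\section{Length of measured laminations}
\label{section:length}

Let $\widetilde{\Sigma}$ be the universal covering of $\Sigma$, and let $\mathcal{G}$ be the space of unordered pairs of distinct points on its circle at infinity. Each hyperbolic structure $h$ makes $\widetilde{\Sigma}$ isometric to $\mathbb{H}^{2}$ and identifies $\mathcal{G}$ with the space of its geodesics. We use the same letter for an element of $\mathcal{G}$ and for its realizations in the various structures. Two geodesics \textbf{cross} if they meet transversely. This does not depend on $h$, and neither does the order in which a geodesic crosses a family of disjoint geodesics.

We regard $\lambda\in\mathcal{ML}(\Sigma)$ as a $\pi_{1}(\Sigma)$-invariant Radon measure on $\mathcal{G}$, whose support is the set of leaves of the lifted lamination $\widetilde{\lambda}$. A closed geodesic $\gamma$ gives the counting measure on its lifts. The topology is that of convergence against compactly supported continuous functions. We need two classical facts (see \cite{Thurston76}, \cite{Bonahon88}, \cite{Penner92}).

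\begin{itemize}
\item[(L1)] For each $h$, the function $\lambda\mapsto\ell_{\lambda}(h)$ is continuous and homogeneous, and it extends the usual length of simple closed geodesics.
\item[(L2)] The space $\mathcal{ML}(\Sigma)$ is a manifold of dimension $3\vert\chi(\Sigma)\vert$, in which the positive multiples of simple closed geodesics are dense.
\end{itemize}

\section{Shears and shear coordinates}
\label{section:shear}

\subsection{Triangles and wedges}

Fix a complete geodesic lamination $\mu$, with lift $\widetilde{\mu}$, and a hyperbolic structure $h$. The following classical facts underlie the definition of shears (see \cite[\S 8.5]{Thurston76}, \cite{BS85} and \cite[\S\S 1--2]{Bonahon96}).

\begin{itemize}
\item[(G1)] The set $\widetilde{\mu}$ has zero area, and it meets every geodesic that is not one of its leaves in a set of zero length.
\item[(G2)] On a union of pairwise disjoint complete geodesics of $\mathbb{H}^{2}$, the tangent line field is locally Lipschitz.
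\end{itemize}

A \textbf{triangle} is a component of $\widetilde{\Sigma}\setminus\widetilde{\mu}$. It has a \textbf{distinguished point} on each side, the foot of the perpendicular from the opposite vertex. A \textbf{wedge} of a triangle $T$ is the whole region of $\widetilde{\Sigma}$ lying between two sides of $T$, and its \textbf{vertex} is their common endpoint. The distinguished points of $T$ on these two sides lie on one horocycle centred at the vertex. A geodesic \textbf{crosses} a wedge if it crosses both of its sides.

\subsection{Horocyclic foliation and height}

Let $g$ be an oriented geodesic that is not a leaf of $\widetilde{\mu}$. Let $\mu_{g}$ be the set of leaves that $g$ crosses, ordered along $g$. The sides of a wedge $W$ crossed by $g$ are denoted by $W^{-}<W^{+}$. For $a<b$ in $\mu_{g}$, let $\mathcal{W}(a,b)$ be the set of wedges crossed by $g$ between $a$ and $b$. The strip bounded by $a$ and $b$ is the union of these wedges and of the leaves in the interval $[a,b]\subset\mu_{g}$.

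Fill each wedge crossed by $g$ with the geodesics issuing from its vertex. Together with $\mu_{g}$, they form a family of disjoint geodesics whose union $U$ is convex. Orient them all from the right of $g$ to its left. By (G2), their unit tangent field $\nu$ is locally Lipschitz. In a wedge, placed in the upper half-plane with its vertex at $\infty$, the $1$-form dual to $\nu$ is $\pm d\log\operatorname{Im}z$. By (G1), this locally Lipschitz form is thus closed almost everywhere, hence closed, hence exact on $U$. We call a primitive $H:U\to\mathbb{R}$ a \textbf{height function} along $g$.

The function $H$ is $1$-Lipschitz, and it restricts to an arc length parameter on every leaf in $\mu_{g}$. Its level curves run through the wedges along horocycles: they form the \textbf{horocyclic foliation} of $U$. If $g$ meets a triangle $T$, we write $H(T)$ for the height of the distinguished point of $T$ on a side crossed by $g$. When there are two such sides, they give the same value.

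\subsection{Thurston's shear coordinates}

Given two triangles $T$ and $T'$, choose $g$ meeting first $T$ and then $T'$. The \textbf{shear} between them is
\begin{equation}
\label{eq:shear}
\sigma_{h}(T,T')=H(T')-H(T).
\end{equation}
This is the usual definition (\cite[\S 2]{Bonahon96}, \cite[\S 3.2]{Theret}): slide the distinguished point of $T$ along the horocyclic foliation to the facing side of $T'$, and measure its signed distance to the distinguished point there. Only the leaves separating $T$ from $T'$ are involved, so the choice of $g$ is irrelevant. The shear is symmetric in $T$ and $T'$, and
\begin{equation}
\label{eq:additive}
\sigma_{h}(T,T'')=\sigma_{h}(T,T')+\sigma_{h}(T',T'')
\end{equation}
whenever a geodesic meets $T,T',T''$ in this order.

\begin{theo}[Thurston \cite{Thurston86}, Bonahon {\cite[Theorem A]{Bonahon96}}]
The map $h\mapsto\sigma_{h}$ is a homeomorphism from $\mathcal{T}(\Sigma)$ onto an open convex cone in a finite-dimensional vector space of real functions on pairs of triangles.
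\end{theo}

\textbf{Shear coordinates} are linear coordinates on this vector space, for instance those given by the branches of a train track as in \cite{Theret}. Convexity does not depend on their choice. We use this theorem only for what is needed to state Theorem \ref{theorem:main}, namely that $h\mapsto\sigma_{h}$ is injective and has convex image.

\section{Convexity of length functions}
\label{section:convexity}

Fix two distinct points $h_{0},h_{1}$ of $\mathcal{T}(\Sigma)$ and a number $t\in(0,1)$. Define $h_{t}$ by
\begin{equation}
\label{eq:segment}
\sigma_{h_{t}}=(1-t)\sigma_{h_{0}}+t\sigma_{h_{1}}.
\end{equation}
A subscript $j\in\{0,t,1\}$ means that an object is taken in the structure $h_{j}$; thus $d_{j}$ is the distance on $\widetilde{\Sigma}$ and $H_{j}$ is a height function. We have to determine the sign of
$$
\Delta(\lambda)=(1-t)\ell_{\lambda}(h_{0})+t\ell_{\lambda}(h_{1})-\ell_{\lambda}(h_{t}).
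$$

\subsection{Convexity in a wedge}

The \textbf{position} of a point on a side of a wedge is its signed distance from the distinguished point, counted positively towards the vertex. Let $D(u,v)$ be the distance between the points of positions $u$ and $v$ on the two sides. All ideal triangles are isometric, so $D$ depends neither on the wedge nor on the hyperbolic structure. For the triangle $(0,1,\infty)$ and the vertex $\infty$, the two points are $ie^{u}$ and $1+ie^{v}$, whence
\begin{equation}
\label{eq:D}
\cosh D(u,v)=\cosh(u-v)+\tfrac{1}{2}e^{-(u+v)}.
\end{equation}

\begin{lemma}
\label{lemma:wedge}
The function $D$ is strictly convex on $\mathbb{R}^{2}$.
\end{lemma}

\begin{proof}
In $\mathbb{H}^{2}$, the distance between two points moving along geodesics at constant speeds is a convex function of time \cite[Proposition II.2.2]{BH}. So $D$ is convex. It is also positive and real-analytic. If it were affine on a segment, it would be affine on the whole line through that segment, and therefore constant on it. This is impossible, since the right-hand side of \eqref{eq:D} is strictly convex.
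\end{proof}

The geodesics crossing a wedge $W$ form an open subset $\mathcal{G}_{W}$ of $\mathcal{G}$. For $g\in\mathcal{G}_{W}$, let $x_{j}=x_{j}(g,W)\in\mathbb{R}^{2}$ be the pair of positions at which $g$ crosses the sides of $W$ in the structure $h_{j}$. Define the \textbf{gain} of $g$ in $W$ by
$$
\delta_{W}(g)=(1-t)D(x_{0})+tD(x_{1})-D\big((1-t)x_{0}+tx_{1}\big).
$$
The order of the two sides does not matter, as $D$ is symmetric. The gain is continuous on $\mathcal{G}_{W}$, and it is unchanged when a deck transformation is applied to both $g$ and $W$. By Lemma \ref{lemma:wedge},
\begin{equation}
\label{eq:gain}
\delta_{W}(g)\geq0,\quad\text{with equality if and only if }x_{0}(g,W)=x_{1}(g,W).
\end{equation}

\subsection{Summing over the wedges of a strip}

Let $g$ be an oriented geodesic that is not a leaf of $\widetilde{\mu}$. For $l\in\mu_{g}$, let $p_{j}(l)$ be the point $g\cap l$ in the structure $h_{j}$, and let $y_{j}(l)=H_{j}(p_{j}(l))$ be its height. If $g$ crosses a wedge $W$ of a triangle $T$, then
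\begin{equation}
\label{eq:position}
x_{j}(g,W)=\pm\big(y_{j}(W^{-})-H_{j}(T),\ y_{j}(W^{+})-H_{j}(T)\big).
\end{equation}
The sign is $+$ when the vertex of $W$ is on the left of $g$, so it does not depend on $j$.

We equip $\mu_{g}$ with the distance
$$
\rho(l,l')=\sum_{j\in\{0,t,1\}}d_{j}\big(p_{j}(l),p_{j}(l')\big),
$$
for which all the maps $p_{j}$ and $y_{j}$ are $1$-Lipschitz.

\begin{lemma}
\label{lemma:sum}
Let $a<b$ in $\mu_{g}$, and let $f$ be a Lipschitz map from $([a,b],\rho)$ to a metric space $(X,d)$. Then
$$
d\big(f(a),f(b)\big)\leq\sum_{W\in\mathcal{W}(a,b)}d\big(f(W^{-}),f(W^{+})\big).
$$
\end{lemma}

\begin{proof}
Applying (G1) in each of the three structures gives $\rho(a,b)=\sum_{W}\rho(W^{-},W^{+})$. Choose finitely many wedges $W_{1},\ldots,W_{n}$, numbered along $g$, that account for all but $\epsilon$ of this sum. Apply the triangle inequality to the image under $f$ of the chain
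$$
a\leq W_{1}^{-}<W_{1}^{+}\leq\cdots\leq W_{n}^{-}<W_{n}^{+}\leq b.
$$
Since $\rho$ is additive along this chain, the steps outside the chosen wedges have total $\rho$-length at most $\epsilon$. They contribute at most $\epsilon\operatorname{Lip}(f)$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Convexity for closed geodesics and for measured laminations}

\begin{proposition}
\label{proposition:closed}
Let $\gamma$ be a primitive closed geodesic that is not a leaf of $\mu$. For every wedge $V$,
$$
\Delta(\gamma)\geq\int_{\mathcal{G}_{V}}\delta_{V}\,d\gamma.
$$
\end{proposition}

\begin{proof}
Let $g$ be an oriented lift of $\gamma$, and let $\phi\in\pi_{1}(\Sigma)$ be the generator of its stabilizer that moves it forwards. The geodesic $g$ crosses some leaf and the image of that leaf by $\phi$, so it crosses a wedge $W_{*}$ of some triangle $T_{*}$. Put $a=W_{*}^{-}$ and $b=\phi a$. By (G1),
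\begin{equation}
\label{eq:length}
\ell_{\gamma}(h_{j})=\sum_{W\in\mathcal{W}(a,b)}D\big(x_{j}(g,W)\big).
\end{equation}

Normalize the three height functions by $H_{j}(T_{*})=0$. By \eqref{eq:shear} and \eqref{eq:segment}, every triangle $T$ met by $g$ then satisfies
\begin{equation}
\label{eq:heights}
H_{t}(T)=(1-t)H_{0}(T)+tH_{1}(T).
\end{equation}
For $l\in\mu_{g}$, let $q(l)$ be the point of $l$, in the structure $h_{t}$, such that
$$
H_{t}(q(l))=(1-t)y_{0}(l)+ty_{1}(l).
$$
The map $q$ has three properties.

\begin{enumerate}
\item For each wedge $W$ crossed by $g$, the pair of positions of $q(W^{-})$ and $q(W^{+})$ is $(1-t)x_{0}(g,W)+tx_{1}(g,W)$. This follows from \eqref{eq:position} and \eqref{eq:heights}.

\item We have $q(b)=\phi\,q(a)$. This follows from (1), since $x_{j}(g,\phi W_{*})=x_{j}(g,W_{*})$.

\item The map $q$ is Lipschitz on $[a,b]$. Indeed, $q(l)$ is the image under the exponential map of $h_{t}$ of the vector
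$$
\big((1-t)y_{0}(l)+ty_{1}(l)-y_{t}(l)\big)\,\nu_{t}(p_{t}(l)),
$$
which is a Lipschitz function of $l\in[a,b]$ with values in a compact part of the tangent bundle.
\end{enumerate}

In the structure $h_{t}$, the isometry $\phi$ moves every point by at least $\ell_{\gamma}(h_{t})$. These three properties and Lemma \ref{lemma:sum} therefore give
$$
\ell_{\gamma}(h_{t})\leq d_{t}\big(q(a),q(b)\big)\leq\sum_{W\in\mathcal{W}(a,b)}D\big((1-t)x_{0}(g,W)+tx_{1}(g,W)\big).
$$
Comparing with \eqref{eq:length} for $j=0$ and $j=1$, we obtain
\begin{equation}
\label{eq:total}
\Delta(\gamma)\geq\sum_{W\in\mathcal{W}(a,b)}\delta_{W}(g).
\end{equation}

The integral in the statement is the sum of $\delta_{V}(g')$ over the lifts $g'$ of $\gamma$ that cross $V$. For each such lift, choose $\psi\in\pi_{1}(\Sigma)$ with $\psi g'=g$. After composing $\psi$ with a power of $\phi$, we have $\psi V\in\mathcal{W}(a,b)$, and $\delta_{V}(g')=\delta_{\psi V}(g)$. Distinct lifts give distinct wedges $\psi V$, because no non-trivial deck transformation preserves a triangle. The integral is thus a subsum of the right-hand side of \eqref{eq:total}, all of whose terms are non-negative.
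\end{proof}

\begin{corollary}
\label{corollary:defect}
For every $\lambda\in\mathcal{ML}(\Sigma)$ and every wedge $V$,
$$
\Delta(\lambda)\geq\int_{\mathcal{G}_{V}}\delta_{V}\,d\lambda\geq0.
$$
\end{corollary}

\begin{proof}
Let $\eta:\mathcal{G}_{V}\to[0,1]$ be continuous with compact support. By Proposition \ref{proposition:closed}, the inequality $\Delta(\lambda)\geq\int\eta\,\delta_{V}\,d\lambda$ holds for the positive multiples of those simple closed geodesics that are not leaves of $\mu$. These multiples are dense by (L2), since the closed leaves of $\mu$ span only finitely many rays. Both sides are continuous in $\lambda$ by (L1), so the inequality holds on all of $\mathcal{ML}(\Sigma)$. Now let $\eta$ increase to $1$.
\end{proof}

\subsection{Strict convexity}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Corollary \ref{corollary:defect} shows that $\ell_{\lambda}$ is convex. Assume now that $\lambda$ crosses every leaf of $\mu$, and suppose that $\Delta(\lambda)=0$. We show that $\alpha=\sigma_{h_{1}}-\sigma_{h_{0}}$ vanishes, which contradicts $h_{0}\neq h_{1}$.

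\medskip
\noindent\emph{Step 1. If a leaf $g$ of $\widetilde{\lambda}$ meets a triangle $T$, then it crosses a wedge of $T$.}
Otherwise a half of $g$ stays in $T$, and is asymptotic to a side of $T$. In the compact surface $\Sigma$, its unit tangent vectors then accumulate on a vector tangent to both $\lambda$ and $\mu$. This gives a leaf of $\mu$ that is also a leaf of $\lambda$, and so is not crossed by $\lambda$.

\medskip
\noindent\emph{Step 2. If a leaf $g$ of $\widetilde{\lambda}$ meets two triangles $T$ and $T'$, then $\alpha(T,T')=0$.}
By Corollary \ref{corollary:defect}, each of the continuous non-negative functions $\delta_{W}$ has zero integral, so it vanishes at all points of $\mathcal{G}_{W}$ in the support of $\lambda$. By \eqref{eq:gain}, we get $x_{0}(g,W)=x_{1}(g,W)$ for every wedge $W$ crossed by $g$. Set $f=y_{1}-y_{0}$, and let $T_{W}$ be the triangle of $W$. Then \eqref{eq:position} gives
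$$
f(W^{-})=f(W^{+})=H_{1}(T_{W})-H_{0}(T_{W}).
$$
By Lemma \ref{lemma:sum}, the function $f$ is constant on $\mu_{g}$. In view of Step 1, the number $H_{1}(T)-H_{0}(T)$ is therefore the same for all triangles $T$ met by $g$. The claim follows from \eqref{eq:shear}.

\medskip
\noindent\emph{Step 3. We have $\alpha(T,T')=0$ for any two triangles.}
Working in the structure $h_{0}$, join a point of $T$ to a point of $T'$ by a geodesic segment $k$. We claim that every $z\in k$ lies in an interval $J$, open in $k$, such that $\alpha$ vanishes on all pairs of triangles meeting $J$. This is clear if $z$ lies in a triangle. If $z$ lies on a leaf $l$ of $\widetilde{\mu}$, choose a leaf $g$ of $\widetilde{\lambda}$ that crosses $l$. Crossing is an open condition, so for $J$ small enough $g$ crosses every leaf of $\widetilde{\mu}$ that meets $J$. A triangle meeting $J$ has a side meeting $J$, and is therefore met by $g$. Step 2 now proves the claim.

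By compactness, we can cut $k$ at finitely many points outside $\widetilde{\mu}$ into pieces each contained in such an interval. Additivity \eqref{eq:additive} then gives $\alpha(T,T')=0$.
\end{proof}

\section{An extension to geodesic currents}

A \textbf{geodesic current} is any $\pi_{1}(\Sigma)$-invariant Radon measure on $\mathcal{G}$. The proof above applies to currents with almost no change. In particular it covers non-simple closed geodesics, which are also treated in \cite{Gendulphe} and \cite{MV}.

\begin{theorem}
The length of a geodesic current $\lambda$ is convex in the shear coordinates attached to $\mu$. It is strictly convex if every leaf of $\widetilde{\mu}$ is crossed by a geodesic in the support of $\lambda$.
\end{theorem}

\begin{proof}
Length is continuous and homogeneous on the space of currents, and the positive multiples of closed geodesics are dense in that space \cite{Bonahon88}. Proposition \ref{proposition:closed} does not require $\gamma$ to be simple, so Corollary \ref{corollary:defect} holds for currents with the same proof.

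For strictness, Steps 2 and 3 only require that each leaf $l$ of $\widetilde{\mu}$ be crossed by a geodesic $g$ in the support of $\lambda$ that is asymptotic to no leaf of $\widetilde{\mu}$. The geodesics crossing $l$ form an open set that meets the support, hence a set of positive measure. Apply Poincar\'e recurrence to the finite measure, invariant under the geodesic flow, that $\lambda$ defines on the unit tangent bundle of $\Sigma$. It yields a geodesic $g$ in the support that crosses $l$ and whose projection is recurrent in both directions. If $g$ were asymptotic to a leaf of $\widetilde{\mu}$, recurrence would make it a leaf itself, and it could not cross $l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFS} Bestvina, M., Bromberg, K., Fujiwara, K., Souto, J.:
\textsl{Shearing coordinates and convexity of length functions on Teichm\"uller space.}
Amer. J. Math. \textbf{135} (2013), 1449--1476.

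\bibitem{BS85} Birman, J.S., Series, C.:
\textsl{Geodesics with bounded intersection number on surfaces are sparsely distributed.}
Topology \textbf{24} (1985), 217--225.

\bibitem{Bonahon88} Bonahon, F.:
\textsl{The geometry of Teichm\"uller space via geodesic currents.}
Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{Bonahon96} Bonahon, F.:
\textsl{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form.}
Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 233--297.

\bibitem{BH} Bridson, M.R., Haefliger, A.:
\textsl{Metric Spaces of Non-Positive Curvature.}
Grundlehren Math. Wiss. 319, Springer (1999).

\bibitem{Gendulphe} Gendulphe, M.:
\textsl{Derivatives of length functions and shearing coordinates on Teichm\"uller spaces.}
arXiv:1506.06576 (2015).

\bibitem{Gupta} Gupta, S.:
\textsl{Length-convexity and domination for Hitchin representations.}
arXiv:2610.24606 (2026).

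\bibitem{MV} Mazzoli, F., Viaggi, G.:
\textsl{Length functions in Teichm\"uller and anti de Sitter geometry.}
arXiv:2212.11106 (2022).

\bibitem{Penner92} Penner, R.C., Harer, J.:
\textsl{Combinatorics of Train Tracks.}
Annals of Math. Studies 125, Princeton University Press (1992).

\bibitem{Theret} Th\'eret, G.:
\textsl{Convexity of length functions and Thurston's shear coordinates.}
arXiv:1408.5771 (2014).

\bibitem{Thurston76} Thurston, W.P.:
\textsl{The Geometry and Topology of Three-Manifolds.}
Lecture notes, Princeton University.

\bibitem{Thurston86} Thurston, W.P.:
\textsl{Minimal stretch maps between hyperbolic surfaces.}
Preprint (1986), arXiv:math/9801039.

\end{thebibliography}

\end{document}
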